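\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Sharp Threshold for the Convergence of the Extremal Process of Branching Brownian Motion Away from the Tip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far behind its tip branching Brownian motion at time $t$ is described by its limiting extremal process. Within distance $v$ of the tip, the two point processes are asymptotically equal in total variation if $v\ll t^{2/9}$, and asymptotically singular if $v\gg t^{2/9}$. The exponent comes from the stable-$1$ fluctuations of the extremal process. We also show that the atoms of the limit above $-v$ determine the limit of the derivative martingale up to an error of order $v^{-3/2}$, and no better.
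\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and results}

\subsection{Setup and background}
This paper asks how many of the top particles of branching Brownian motion (BBM) are described by its limiting extremal process. We first fix the model and review what is known. A particle starts at the origin and moves as a standard Brownian motion. At rate $1$ it splits into two particles, which continue independently in the same way. Write $L_t$ for the population at time $t$, $h_t(x)$ for the height of $x\in L_t$, and $(\cF_t)$ for the natural filtration.

By Bramson~\cite{Br}, the highest particle is within $O(1)$ of $m_t:=\sqrt2t-\frac{3}{2\sqrt2}\log t$. Lalley and Sellke~\cite{LS} expressed its limit law through the limit of the derivative martingale, which we normalize as
\[
Z:=\lim_{t\to\infty}\sum_{x\in L_t}\big(2t-\sqrt2h_t(x)\big)\rme^{\sqrt2h_t(x)-2t}\in(0,\infty)\qquad\text{a.s.}
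\]
A\"id\'ekon, Berestycki, Brunet and Shi~\cite{ABBS} and Arguin, Bovier and Kistler~\cite{ABK} then proved that
\begin{equation}\label{e:conv}
\cE_t:=\sum_{x\in L_t}\delta_{h_t(x)-m_t}\underset{t\to\infty}\Longrightarrow\cE .
\end{equation}
Given $Z=z$, the limit has the law of $\cE^z:=\sum_k\mathcal C^k(\cdot-u^k)$. Here the \emph{leaders} $u^k$ form a Poisson process of intensity $c_\diamond z\rme^{-\sqrt2u}\rmd u$, for a constant $c_\diamond>0$. The \emph{clusters} $\mathcal C^k$ are i.i.d.\ point measures on $(-\infty,0]$ with an atom at $0$, independent of the leaders.

The convergence~\eqref{e:conv} concerns windows $[-v,\infty)$ with $v$ fixed, and much later work has moved away from the tip. Cortines, Hartung and Louidor~\cite{CHL} proved that for some $C_\star>0$,
\begin{equation}\label{e:LLN}
\frac{\cE([-v,\infty))}{v\rme^{\sqrt2v}}\underset{v\to\infty}{\overset{\bbP}\longrightarrow}C_\star Z .
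\end{equation}
Mytnik, Roquejoffre and Ryzhik~\cite{MRR} showed by PDE methods that the fluctuations in~\eqref{e:LLN} are stable-$1$ and of order $1/v$. Hartung, Louidor and Wu~\cite{HLW} gave a probabilistic proof, which attributes these fluctuations to a few unusually large clusters. Their paper is our starting point. At finite time, Flath~\cite{Fl} obtained a law of large numbers for the number of particles at sublinear distances from the tip. Stable-$1$ fluctuations for other functionals of the front were found by Maillard and Pain~\cite{MP1,MP2} and by Chen and Pain~\cite{CP}.

Each of these results treats particular statistics, either of $\cE$ or of $\cE_t$. They leave open the range of $v=v_t$ for which the limit $\cE$ describes the whole configuration of $\cE_t$ on $[-v,\infty)$.

\subsection{Contribution}
We determine this range. For two point processes, let $d_v(\cdot,\cdot)\in[0,1]$ be the total variation distance between the laws of their restrictions to $[-v,\infty)$.

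\begin{thm}\label{t:main}
Let $v_t\ge1$ and let $t\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $v_t/t^{2/9}\to0$, then $d_{v_t}(\cE_t,\cE)\to0$.
\item If $v_t/t^{2/9}\to\infty$, then $d_{v_t}(\cE_t,\cE)\to1$. In fact, there are deterministic continuous functions $f_t$, with compact support in $[-v_t,\infty)$, such that
\[
\int f_t\,\rmd\cE_t\overset{\bbP}\longrightarrow Z\qquad\text{and}\qquad\int f_t\,\rmd\cE\overset{\bbP}\longrightarrow0 .
\]
\end{enumerate}
\end{thm}

Thus, below the threshold, the two processes can be coupled so that with high probability they agree atom by atom on $[-v_t,\infty)$. Every statement in law about this part of $\cE$ then holds for BBM at time $t$. In terms of ranks, the theorem reads as follows.

\begin{cor}\label{c:top}
The total variation distance between the laws of the $k_t$ highest atoms of $\cE_t$ and of $\cE$ tends to $0$ if $t^{-2/9}\log k_t\to0$, and to $1$ if $t^{-2/9}\log k_t\to\infty$.
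\end{cor}

The proof also gives a sharp result about the limit alone. By~\cite{MRR,HLW}, the number of atoms of $\cE$ above $-v$ determines $Z$ up to an error of order $1/v$. We find the best precision obtainable from all their positions.

\begin{thm}\label{t:Z}
There is $C<\infty$ such that for all $v\ge1$ and $\delta>0$,
\[
d_v(\cE^1,\cE^{1+\delta})\le C\delta v^{3/2}.
\]
Conversely, suppose that $\delta_v\le1$ and $\delta_vv^{3/2}\to\infty$ as $v\to\infty$. Then there are continuous functions $f_v$, with compact support in $[-v,\infty)$, such that $\delta_v^{-1}(\int f_v\,\rmd\cE^z-z)\to0$ in probability, uniformly for bounded $z$. In particular, $d_v(\cE^1,\cE^{1+\delta_v})\to1$.
\end{thm}

\begin{rem}
We do not identify the limit of the distance in the critical regimes $v_t\sim ct^{2/9}$ and $\delta_v\sim cv^{-3/2}$.
\end{rem}

\subsubsection{Heuristic for the exponent $2/9$}
This paragraph and the next are not used in the proofs. Measure the depth $y$ below $m_t$ in units of $1/\sqrt2$. A particle that comes unusually close to the tip at time $t-s$ founds a large cluster. The sizes of these clusters form a stable-$1$ noise $\rmd\mathcal R_s$, as in~\cite{BBS,MP1,HLW}. Up to constants and centering terms, the density of particles at depth $y$, divided by $y\rme^y$, should therefore be
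\begin{equation}\label{e:heur}
Z\rme^{-y^2/4t}+\int s^{-3/2}\rme^{-y^2/4s}\,\rmd\mathcal R_s .
\end{equation}
The noise in~\eqref{e:heur} is of order $1/y$, and the effect of $t$ being finite is of order $y^2/t$. Counting particles at depth $y$ thus detects finite time once $y\gg t^{1/3}$.

One can do better. A window of depth $v$ holds exponentially many particles, so it reveals~\eqref{e:heur} for $y\asymp v$ with error $\rme^{-cv}$. This profile is analytic in $y^2$ on a half-plane. It can therefore be extrapolated to a larger depth $y$ with error $\exp(-cv\cdot v^2/y^2)$, which is useful up to $y\asymp v^{3/2}$. At that depth the noise is $v^{-3/2}$ and the effect of finite time is $v^3/t$. They balance when $v=t^{2/9}$.

The main difficulty is to show that no statistic at all does better. We treat the law of BBM as a solution of the F-KPP equation in a convolution algebra. We measure the size of an element of this algebra by its total variation norm after convolution with the law of $\cE^1$. Since $\cE^1$ is a superposition of two shifted copies of itself, the nonlinear term obeys a closed bound in this norm. A Bernstein-type inequality and a smoothing estimate then show that the window forgets the past on the time scale $v^3$ (Theorem~\ref{t:key}).

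Several ingredients are borrowed. The F-KPP equation for BBM is due to McKean~\cite{McK}. Its comparison with a Dirichlet heat equation follows~\cite{HNRR,MRR}. The use of convolution algebras and of Poisson smoothing factors goes back to Le Cam~\cite{LC}. Bounding extrapolation by harmonic measure, with Chebyshev polynomials as extremal examples, is classical; see~\cite{DT,Tr}.

\subsubsection{Other log-correlated fields}
The heuristic uses only exponential growth, the heat kernel and a stable-$1$ noise. We therefore conjecture the same exponent for branching random walks with smooth, light-tailed steps. For the planar discrete Gaussian free field in a box of side $n$, it suggests the threshold $(\log n)^{2/9}$ for the process of heights. We do not prove either statement.

\paragraph{Organization of the paper}
Section~\ref{s:2} sets up the algebra and lists the facts that we quote. Section~\ref{s:3} states the key estimate, Theorem~\ref{t:key}, and derives the main results from it. Section~\ref{s:4} proves this estimate. Four technical lemmas used along the way are proved in Section~\ref{s:5}, and the preliminary statements are proved in the appendix.

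\section{Preliminaries}\label{s:2}

\subsection{Additional notation}
We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Constants never depend on the time or on the window. We put $x_+=x\vee0$.

From now on particles are located by their \emph{depth} $Y_t(x):=2t-\sqrt2h_t(x)$, which diffuses with generator $\partial_y^2+2\partial_y$. In these coordinates $\cE_t$ is the configuration at time $t$ of a BBM started at depth $-\frac32\log t$. The \emph{window} is $(-\infty,V)$, where $V$ is always assumed to be large, and
\[
S:=V^3 .
\]

Under $\bbP_y$, let $B$ be a Brownian motion with generator $\partial_y^2$ started at $y$. For a BBM started at $y$, the many-to-one formula says that the expected sum of a path functional over the particles at time $s$ is the expectation of the same functional of $B$, weighted by $\rme^{B_s-y}$. We use this formula, its version for stopping lines and the many-to-two formula freely~\cite{HR}.

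Let $p_s(x,x')$ be the transition density of $B$ killed at $0$, and $s\mapsto q_s(x)$ the density of the killing time:
\[
p_s(x,x')=\frac{\rme^{-(x^2+x'^2)/4s}}{\sqrt{\pi s}}\sinh\frac{xx'}{2s},\qquad q_s(x)=\frac{x\,\rme^{-x^2/4s}}{2\sqrt\pi s^{3/2}} .
\]
Integrals with respect to Lebesgue measure are over $(0,\infty)$ unless stated otherwise. We have
\begin{gather}
\int q_s(x)\rmd s=1,\quad\int p_s(x,x')\rmd s=x\wedge x',\quad q_s(x)\lesssim\frac{x}{s^{3/2}},\quad p_s(x,x')\lesssim\frac{xx'}{s^{3/2}},\label{e:k1}\\
\int xq_s\,\rmd x=1,\quad\int x^3q_s\,\rmd x=6s,\quad\int xp_s\,\rmd x=x',\quad\int x^3p_s\,\rmd x=x'^3+6sx',\label{e:k2}
\end{gather}
and, for $0\le r\le s/2$,
\begin{equation}\label{e:k3}
|q_{s-r}(x)-q_s(x)|\lesssim\frac{xr}{s^{5/2}},\qquad|p_{s-r}(x,x')-x'q_s(x)|\lesssim\frac{xx'(r+x'^2)}{s^{5/2}} .
\end{equation}

\subsection{The algebra of signed laws}
A \emph{signed law} $\mu$ assigns to each $V'\in\bbR$ a finite signed measure on the finite configurations in $(-\infty,V')$, consistently under restriction. Signed laws form a commutative algebra under convolution, which for probability laws is independent superposition. The unit $1$ is the law of the empty configuration. We write $|\mu|$ for the total variation norm on the window, so that $|\mu\nu|\le|\mu||\nu|$. The automorphism $\tau_x$ adds $x$ to all depths.

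If $Q_\alpha$ are probability laws and $\Lambda$ is a finite measure, then $\exp\int(Q_\alpha-1)\Lambda(\rmd\alpha)$ is a compound Poisson probability law. For $w\in L^2(\Lambda)$,
\begin{equation}\label{e:mecke}
\Big|\int w(\alpha)(Q_\alpha-1)\Lambda(\rmd\alpha)\cdot\exp\int(Q_\alpha-1)\Lambda(\rmd\alpha)\Big|\le\|w\|_{L^2(\Lambda)} .
\end{equation}
Indeed, let $\Pi$ be the underlying Poisson process. By the Mecke formula~\cite{LP}, the integral of a function $F$ against the measure on the left is $\bbE[F\cdot(\int w\,\rmd\Pi-\int w\,\rmd\Lambda)]$. Now apply Cauchy--Schwarz.

Let $P^z$ be the law of $\cE^z$ in depth coordinates, and $P:=P^1$. The law of $\cE$ is $\bbE P^Z$. By the cluster description, there is a signed law $\ell$ such that
\begin{equation}\label{e:ell}
P^z=\exp(z\ell),\qquad\tau_x\ell=\rme^{-x}\ell,\qquad|\ell|\lesssim\rme^V .
\end{equation}
Let $Q(s,y)$ be the law at time $s$ of a BBM started at depth $y$. We quote three facts, in which $\eta$ has law $P$.
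\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Invariance}~\cite{CGS}. For every $s\ge0$, $P=\bbE\prod_{y\in\eta}Q(s,y)$.
\item\label{F2} \emph{Laplace functional}~\cite[Section~3]{ABK}. If $f\ge0$ is continuous with compact support and $F(\eta)=\exp(-\int f\,\rmd\eta)$, then
$2\sqrt\pi\,\ell(F)=\lim_{s\to\infty}\int y\rme^y\big(Q(s,y)(F)-1\big)\rmd y$.
\item\label{F3} \emph{Growth}~\cite{CHL}. As $y\to\infty$, $\eta((-\infty,y])/(y\rme^y)$ tends in probability to a positive constant. This is~\eqref{e:LLN}.
\end{enumerate}

Our basic tools are the seminorms
\[
\|\mu\|_z:=|\mu P^z|,\qquad\|\mu\|:=\|\mu\|_1 .
\]
They are non-increasing in $z$, and they do not increase when $\mu$ is multiplied by a probability law. By~\eqref{e:ell}, $\tau_{\log z}P^z=P$. For $z\le1$ this shift maps the window into itself, so
\begin{equation}\label{e:shift}
\|\mu\|_z\le\|\tau_{\log z}\mu\|,\qquad0<z\le1 .
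\end{equation}

\subsection{The F-KPP equation in the algebra}
Define
\[
a:=Q-1,\qquad U(s,y):=\rme^ya(s,y),\qquad\sigma(s,y):=\rme^ya(s,y)^2,\qquad N(s,y):=\|U(s,y)\| .
\]
Thus $\rme^{-y}N(s,y)$ measures how much the law of the window changes when one particle is added to the stationary system at depth $y$, a time $s$ before the observation. The next lemma says in particular that $\partial_sU=\partial_y^2U+\sigma$.

\begin{lem}\label{l:basic}
For $s\ge0$ and $y\in\bbR$,
\begin{gather}
N(s,y)\le|U(s,y)|\le2\min\big\{\rme^y,\ \rme^V\bbP_y(B_s<V)\big\},\label{e:triv}\\
\|\sigma(s,y)\|\le4\rme^{-y}N(s,y-\log2)^2 .\label{e:source}
\end{gather}
If $\tau$ is the minimum of a constant in $[0,s]$ and the exit time of $B$ from an interval, then
\begin{gather}
N(s,y)\le\bbE_yN(s-\tau,B_\tau),\label{e:sub}\\
U(s,y)=\bbE_y\Big[U(s-\tau,B_\tau)+\int_0^\tau\sigma(s-r,B_r)\rmd r\Big].\label{e:duh}
\end{gather}
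\end{lem}

For the interval $(b,\infty)$, formula~\eqref{e:duh} gives, for $0\le T<s$ and $x>0$,
\begin{align}
U(s,b+x)&=\int p_{s-T}(x,x')U(T,b+x')\rmd x'+R_{T,b}(s,x),\label{e:dir}\\
R_{T,b}(s,x)&:=\int_T^s\Big[q_{s-r}(x)U(r,b)+\int p_{s-r}(x,x')\sigma(r,b+x')\rmd x'\Big]\rmd r.\notag
\end{align}
For a time interval $I$, put
\[
J_b(I):=\sup_{r\in I}N(r,b)+\int x\sup_{r\in I}\|\sigma(r,b+x)\|\rmd x,\qquad J_b(r):=J_b(\{r\}).
\]
By~\eqref{e:k1}, the part of $R_{T,b}$ coming from $r\in I$ has seminorm at most $J_b(I)$. Hence
\begin{equation}\label{e:R}
\|R_{T,b}(s,x)\|\le\min\Big\{J_b([T,s]),\ J_b([T\vee\tfrac s2,s])+Cxs^{-3/2}\int_T^{s}J_b(r)\rmd r\Big\}.
\end{equation}

\subsection{The early generations}
Set $t_0:=t^{3/4}$. Let $(Y_i)$ be the depths at time $t_0$ of the BBM started at $0$, and put $y_i:=Y_i-\frac32\log t$. Given $\cF_{t_0}$, the law of $\cE_t$ is $\prod_iQ(t-t_0,y_i)$. Almost surely, $\min_iY_i\to\infty$ and $\sum_iY_i\rme^{-Y_i}\to Z$~\cite{LS}. We also need the following bounds.

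\begin{lem}\label{l:early}
As $t\to\infty$, for any $V=V_t\ge1$,
\[
W:=\sum_i\rme^{-Y_i}=O_\bbP(t^{-3/8}),\qquad\sum_iY_i^3\rme^{-Y_i}=O_\bbP(t^{3/4}),\qquad\sum_{Y_i<5V}Y_i\rme^{-Y_i}=O_\bbP(V^3t^{-9/8}).
\]
\end{lem}

\section{Total variation limits on growing windows}\label{s:3}

\subsection{The influence of a single particle}
All our results rest on the next estimate, which is proved in Section~\ref{s:4}. Let
\[
\kappa(s):=(V\vee s^{1/5})^{3/2}s^{-3/2},\qquad\lambda_b(s):=1+|b-\log\kappa(s)| .
\]

\begin{thm}\label{t:key}
For all $s\ge S$ and $y\in\bbR$,
\begin{equation}\label{e:key}
N(s,y)\lesssim\kappa(s)\big(1+(y-\log\kappa(s))_+\big).
\end{equation}
Moreover,
\begin{equation}\label{e:key2}
\int(Sy+y^3)N(S,y)\rmd y\lesssim V^{9/2}.
\end{equation}
\end{thm}

\begin{cor}\label{c:ell}
For $b\in\bbR$ and $r\ge S$,
\begin{equation}\label{e:J}
J_b([r,2r])\lesssim\kappa(r)\lambda_b(r),\qquad\int x^3\|\sigma(r,b+x)\|\rmd x\lesssim\kappa(r)\lambda_b(r)^3 .
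\end{equation}
For $T\ge S$, with convergence in the sense of $\|\cdot\|$,
\begin{equation}\label{e:ellrep}
2\sqrt\pi\,\ell=\int xU(T,b+x)\rmd x+\int_T^\infty\Big[U(r,b)+\int x\sigma(r,b+x)\rmd x\Big]\rmd r .
\end{equation}
In particular, $\|\ell\|\lesssim V^{3/2}$.
\end{cor}

\begin{proof}
With $x=y-\log\kappa(r)$, the bounds \eqref{e:triv}, \eqref{e:source} and~\eqref{e:key} give $\|\sigma(r,y)\|\lesssim\kappa(r)(1+|x|)^2\rme^{-|x|}$. This implies~\eqref{e:J}.

Let $\mu_s:=\int xU(s,b+x)\rmd x$. By~\eqref{e:dir} and~\eqref{e:k2}, $\mu_s$ equals the right side of~\eqref{e:ellrep} with the time integral stopped at $s$. Since $\kappa\lambda_b$ is integrable at infinity, $\mu_sP$ converges in total variation on the window. Also $\mu_s=\rme^b\tau_b\int xU(s,x)\rmd x$. So by~\ref{F2} and~\eqref{e:ell}, the limit has the Laplace functional of $2\sqrt\pi\,\ell P$, and hence equals it. The last claim follows from~\eqref{e:key2} on taking $b=0$ and $T=S$, because $\int_S^\infty\kappa\lambda_0\lesssim\log V$.
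\end{proof}

\subsection{Proof of Theorem~\ref{t:main}: convergence}
We first show that, up to a small error, every particle at an early time contributes a multiple of $\ell$.

\begin{lem}\label{l:asym}
If $V\le t^{2/9}$, $s\in[t/2,t]$ and $y>0$, then
\[
t^{3/2}\big\|U(s,y)-2\sqrt\pi\,q_s(y)\ell\big\|\lesssim y\big(V^{9/2}/t+t^{-1/7}\big)+t^{1/3}\log t .
\]
\end{lem}

\begin{proof}
Take $b=0$ and $T=S\le t^{2/3}$, and subtract $q_s(y)$ times~\eqref{e:ellrep} from~\eqref{e:dir}. By~\eqref{e:k3} and~\eqref{e:key2}, the terms containing $U(S,\cdot)$ contribute $O(yt^{-5/2}V^{9/2})$.

For $S\le r\le t$ we have $\kappa(r)\le t^{1/3}r^{-3/2}$ and $\lambda_0(r)\lesssim\log r$. By~\eqref{e:k3} and~\eqref{e:J}, the times $r\le s/2$ contribute at most
\[
Cyt^{-5/2}\int_S^t r\kappa(r)\log r\,\rmd r\lesssim yt^{-3/2}t^{-1/6}\log t .
\]
The times $r>s/2$ in~\eqref{e:ellrep} contribute at most $Cyt^{-3/2}\int_{s/2}^\infty\kappa\lambda_0$, which obeys the same bound. The times $r>s/2$ in~\eqref{e:dir} contribute at most $J_0([s/2,s])\lesssim t^{-3/2}t^{1/3}\log t$.
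\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Take $V:=(\sqrt2v_t+1)\vee t^{1/5}=o(t^{2/9})$ and $s:=t-t_0$. Call the particle $i$ at time $t_0$ \emph{deep} if $Y_i\ge5V$. All limits of random quantities below are in probability.

\emph{Step 1: Poisson approximation.} Put $\mathfrak a:=\sum_{i\text{ deep}}a(s,y_i)$. By~\eqref{e:triv}, $|a(s,y_i)|\le2t^{3/2}\rme^{V-Y_i}$. Hence $|\mathfrak a|\le\rme^{2V}$ with high probability, and telescoping gives
\begin{equation}\label{e:lecam}
\Big|\prod_{i\text{ deep}}Q(s,y_i)-\rme^{\mathfrak a}\Big|\lesssim\sum_{i\text{ deep}}|a(s,y_i)|^2\lesssim t^3\rme^{-3V}W\to0 .
\end{equation}
For $x\in[0,4V]$, define
\[
\zeta(x):=2\sqrt\pi\sum_{i\text{ deep}}\rme^{-y_i}q_s(y_i-x)=(t/s)^{3/2}\sum_{i\text{ deep}}(y_i-x)\rme^{-Y_i}\rme^{-(y_i-x)^2/4s}.
\]
Then $|\zeta'|\lesssim W$, and by Lemma~\ref{l:early}, $\zeta(x)\to Z$ uniformly in $x$.

We have $\rme^{-x}\tau_{-x}\mathfrak a=\sum_{i\text{ deep}}\rme^{-y_i}U(s,y_i-x)$. By Lemmas~\ref{l:asym} and~\ref{l:early}, and since $\|\ell\|\lesssim t^{1/3}$, there is a random $\eps\to0$ such that $W\|\ell\|\le\eps$ and $\|\rme^{-x}\tau_{-x}\mathfrak a-\zeta(x)\ell\|\le\eps$ for all $x\in[0,4V]$. Together with~\eqref{e:shift}, this gives
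\begin{equation}\label{e:close}
\theta\|\mathfrak a-\zeta(x')\ell\|_\theta\lesssim\eps(1+|x-x'|),\qquad\theta=\rme^{-x},\quad x,x'\in[0,4V].
\end{equation}

\emph{Step 2: from exponents to laws.} The bound~\eqref{e:close} needs a factor $P^\theta$, which $\rme^{\mathfrak a}$ is not known to contain. We supply it by repeated squaring. Fix $K\ge1$ and work on the event $\{1/K\le\zeta\le K\text{ on }[0,4V]\}$. Its probability is close to one when $K$ and then $t$ are large. For $0\le j\le n:=\lfloor3V/\log2\rfloor$, put
\[
\theta_j:=2^{-j},\qquad\zeta_j:=\zeta(j\log2),\qquad d_j:=\big|\rme^{\theta_j\mathfrak a}-P^{\theta_j\zeta_j}\big| .
\]
Then $d_n\le\theta_n(|\mathfrak a|+K|\ell|)\to0$. For $j<n$, let $G:=\rme^{\theta_{j+1}\mathfrak a}$ and $H:=P^{\theta_{j+1}\zeta_j}$, so that
\[
d_j=|G^2-H^2|\le2|H(G-H)|+|G-H|^2 .
\]
Now $G-H=\theta_{j+1}(\mathfrak a-\zeta_j\ell)\int_0^1G^uH^{1-u}\rmd u$, and the integral is a probability law. Applying~\eqref{e:close} with $\theta=\theta_{j+1}/K$, we obtain $|H(G-H)|\le C_K\eps$. Since $\theta\|\ell\|_\theta\le\|\ell\|$ by~\eqref{e:shift}, we also have
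\[
\big|H-P^{\theta_{j+1}\zeta_{j+1}}\big|\le\theta_{j+1}|\zeta_j-\zeta_{j+1}|\,\|\ell\|_{\theta_{j+1}/K}\le C_K\eps .
\]
With $\eps':=2C_K\eps+d_n$, it follows that $d_j\le\eps'+(d_{j+1}+\eps')^2$. If $\eps'\le1/9$, downward induction gives $d_j\le2\eps'$ for all $j$. Hence $|\rme^{\mathfrak a}-P^{\zeta_0}|\to0$.

\emph{Step 3: the remaining particles.} On the same event, \eqref{e:shift}, \eqref{e:key} and Lemma~\ref{l:early} give
\[
\Big|\Big(\prod_{Y_i<5V}Q(s,y_i)-1\Big)P^{\zeta_0}\Big|\le\sum_{Y_i<5V}\|a(s,y_i-\log K)\|\lesssim Kt^{1/3}\log t\sum_{Y_i<5V}Y_i\rme^{-Y_i}\to0 .
\]
Let $\cL_t$ be the law of $\cE_t$. Combining this with~\eqref{e:lecam} and Step~2, and letting $K\to\infty$, we get
\begin{equation}\label{e:mix}
|\cL_t-\bbE P^{\zeta_0}|\to0 .
\end{equation}

\emph{Step 4: replacing $\zeta_0$ by $Z$.} Let $T_1$ be the first branching time. Given $T_1\wedge1$, the position at that time is Gaussian with variance $2(T_1\wedge1)$, and the later displacements are independent of it. So for $t\ge1$, the total variation distance between $\tau_x\cL_t$ and $\cL_t$, on the whole line, is at most $C|x|\,\bbE(T_1\wedge1)^{-1/2}\lesssim|x|$. By~\eqref{e:conv} and lower semicontinuity, the same holds for $\bbE P^Z$.

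Let $\xi$ be independent and uniform on $[0,\delta]$. Shifting by $\xi\ge0$ does not increase $|\cdot|$, so~\eqref{e:mix} yields
\[
|\cL_t-\bbE P^Z|\le C\delta+o(1)+\big|\bbE P^{\zeta_0\rme^{-\xi}}-\bbE P^{Z\rme^{-\xi}}\big| .
\]
Since $\zeta_0\to Z>0$, the law of $\log\zeta_0-\xi$ tends to that of $\log Z-\xi$ in total variation. The last term therefore tends to zero, and it remains to let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}: singularity}
The test functions come from the following lemma, which is proved in Section~\ref{s:5}.

\begin{lem}\label{l:w}
For $j\in\{0,1\}$ there is a continuous function $w$, with compact support in $[V/2,V)$, such that $\int xw(x)\rmd x=1-j$ and such that $w_r(x):=\int p_r(x,x')w(x')\rmd x'$ satisfies
\begin{equation}\label{e:wvar}
\int x\rme^{-x}w(x)^2\rmd x+\iint x\rme^{-x}w_r(x)^2\rmd x\,\rmd r\lesssim S^{-2}.
\end{equation}
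If $j=1$, then also
\begin{equation}\label{e:wlate}
\big|w_s(x)-\tfrac Ssq_s(x)\big|\lesssim xs^{-7/2}S(S+x^2),\qquad s\ge S,\ x\ge0 .
\end{equation}
\end{lem}

Let $V\to\infty$ and let $\eps=\eps_V\to0$ be deterministic. With $w$ as in the lemma, set
\[
\theta:=\eps S^{1/2},\quad T:=\eps^{-1/2}S,\quad b:=\log(\eps/S),\quad f(y):=\theta\rme^{-y}w(y-b),\quad X(\eta):=\int_\bbR f\,\rmd\eta .
\]
The function $f$ is supported in the window. Treating the two cases in the definition of $\kappa$ separately, we find
\begin{equation}\label{e:tail}
\int_T^\infty\kappa\lambda_b\lesssim\int_{\eps^{-1/2}}^\infty u^{-3/2}\log u\,\rmd u+\int_T^\infty r^{-6/5}\log r\,\rmd r\to0 .
\end{equation}
For $\alpha\in\bbR$ write $\wh\mu:=\mu(\rme^{i\alpha X})$. This functional is multiplicative, so
\begin{equation}\label{e:hat}
|\wh\mu|\,\rme^{\operatorname{Re}\wh\ell}=|\wh{\mu P}|\le\|\mu\| .
\end{equation}

\begin{lem}\label{l:char}
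Uniformly for bounded $\alpha$,
\begin{equation}\label{e:rho}
\int x\big|\wh U(T,b+x)-i\alpha\theta w_T(x)\big|\rmd x\to0
\end{equation}
and $2\sqrt\pi\,\wh\ell=i\alpha\theta(1-j)+o(1)$.
\end{lem}

\begin{proof}
Run a BBM from $y=b+x$ for time $T$. Let $X^\dagger$ be the part of $X$ due to particles whose ancestors never hit $b$. By many-to-one,
\[
\rme^y\bbE X^\dagger=\theta w_T(x),\qquad\rme^y\bbP(X\ne X^\dagger)\le\rme^b\int_0^Tq_r(x)\rmd r .
\]
By many-to-two,
\[
\rme^y\bbE(X^\dagger)^2=\theta^2\rme^{-b}\int\rme^{-x'}\Big[p_T(x,x')w(x')^2+2\int_0^Tp_{T-r}(x,x')w_r(x')^2\rmd r\Big]\rmd x' .
\]
Use $|\rme^{iu}-1-iu|\le u^2/2$, multiply by $x$ and integrate. By~\eqref{e:k2} and~\eqref{e:wvar}, the left side of~\eqref{e:rho} is at most $2\rme^bT+C\alpha^2\theta^2\rme^{-b}S^{-2}=2\eps^{1/2}+C\alpha^2\eps$.

Next, $\int xw_T=\int xw=1-j$. At every $\alpha$ for which $\operatorname{Re}\wh\ell\ge-1$, \eqref{e:hat} allows us to apply the functional to~\eqref{e:ellrep}. Then \eqref{e:rho}, \eqref{e:J} and~\eqref{e:tail} give $2\sqrt\pi\,\wh\ell=i\alpha\theta(1-j)+o(1)$, and in particular $\operatorname{Re}\wh\ell\ge-1/2$. Since $\wh\ell$ is continuous in $\alpha$ and vanishes at $\alpha=0$, the condition $\operatorname{Re}\wh\ell\ge-1$ holds on any given bounded interval once $V$ is large.
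\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Take $V:=v_t\wedge(t^{2/9}\log t)$, $j=1$ and $\eps:=t/S^{3/2}\to0$, so that $\theta=t/S$. By Lemma~\ref{l:char}, $\wh\ell\to0$. Hence $\bbE\rme^{Z\wh\ell}\to1$, which means that $X(\cE)\to0$ in probability.

Let $s:=t-t_0$. We have $T\le s/2$, $|b|\lesssim\log t$ and $\kappa(s)\lambda_b(s)\lesssim t^{-3/2}t^{1/3}\log^3t$. Apply the functional to~\eqref{e:dir}. Estimate the first term by~\eqref{e:rho} and~\eqref{e:k1}, and the remainder by \eqref{e:hat}, \eqref{e:R}, \eqref{e:J} and~\eqref{e:tail}. Uniformly in $x>0$, this gives
\[
t^{3/2}\wh U(s,b+x)=i\alpha\theta t^{3/2}w_s(x)+o(1)\,x+O(t^{1/3}\log^3t).
\]
Now use~\eqref{e:wlate} for $x>0$ and~\eqref{e:key} for $x\le0$. For all $x\in\bbR$ we obtain
\[
t^{3/2}\wh U(s,b+x)=\Big(\frac{i\alpha}{2\sqrt\pi}+o(1)\Big)x_++O\big(x_+^3/t+t^{1/3}\log^3t\big).
\]
We have $\wh a(s,y_i)=\rme^{-Y_i}t^{3/2}\wh U(s,y_i)$ and $y_i-b=Y_i+O(\log t)$. By Lemma~\ref{l:early}, in probability,
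\[
\sum_i\Big|\wh a(s,y_i)-\frac{i\alpha}{2\sqrt\pi}Y_i\rme^{-Y_i}\Big|\to0 .
\]
Since also $\max_iY_i\rme^{-Y_i}\to0$, it follows that
\[
\bbE\big[\rme^{i\alpha X(\cE_t)}\,\big|\,\cF_{t_0}\big]=\prod_i\big(1+\wh a(s,y_i)\big)=\exp\Big(\frac{i\alpha}{2\sqrt\pi}\sum_iY_i\rme^{-Y_i}\Big)+o_\bbP(1).
\]
The sum is $\cF_{t_0}$-measurable and tends to $Z$. Hence $2\sqrt\pi X(\cE_t)\to Z$ in probability. We take for $f_t$ the function $2\sqrt\pi f$, written in height coordinates. As $Z>0$, the distance tends to $1$.
\end{proof}

\subsection{Proofs of Corollary~\ref{c:top} and Theorem~\ref{t:Z}}

\begin{proof}[Proof of Corollary~\ref{c:top}]
In the first case take $v=\log k_t+t^{1/5}$. With high probability $\cE$ has at least $k_t$ leaders above $-v$, so Theorem~\ref{t:main}(i) applies. In the second case take $v=\frac14\log k_t$. By many-to-one, $\bbE\,\cE_t([-v,\infty))\le t^{3/2}\rme^{\sqrt2v}=o(k_t)$. By this and~\eqref{e:LLN}, both processes have fewer than $k_t$ atoms above $-v$ with high probability, so Theorem~\ref{t:main}(ii) applies.
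\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Z}]
By Corollary~\ref{c:ell}, $|P^{1+\delta}-P|\le\int_1^{1+\delta}\|\ell\|_z\rmd z\lesssim\delta V^{3/2}$. With $V$ a large multiple of $v$, this is the first claim. For the second, apply Lemma~\ref{l:char} with $V=v$, $j=0$ and $\theta=1/\delta_v$. The characteristic function of $X$ under $P^z$ is $\rme^{z\wh\ell}$. Hence $2\sqrt\pi X-z/\delta_v\to0$ in probability, uniformly for bounded $z$. Take $f_v=2\sqrt\pi\,\delta_vf$.
\end{proof}

\section{The influence of a single particle}\label{s:4}

\subsection{Smoothing and extrapolation}
The proof of Theorem~\ref{t:key} uses three lemmas, which are proved in Section~\ref{s:5}. The first says that an added particle hides among the $\rme^y$ particles at its own depth.

\begin{lem}\label{l:deep}
For $s\ge1$ and $y\in\bbR$, $N(s,y)\lesssim\rme^{y/2}$.
\end{lem}

The second is where large clusters enter. During a time interval of length $\Delta$, about $\Delta\rme^y$ independent families reach a depth $y<0$. An added particle hides among them, provided that its effect hardly depends on its starting time.

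\begin{lem}\label{l:tip}
For every $\delta>0$ there is $m<\infty$ with the following property. Let $s\ge0$, $\Delta\ge m$ and $\Delta\rme^y\ge m$, and put $D:=[s,s+\Delta]\times[y-2,y+1]$. Then
\[
N(s,y)\le2\sup_{\alpha,\alpha'\in D}\|U(\alpha)-U(\alpha')\|+\delta\rme^y .
\]
\end{lem}

The third is deterministic and explains the time scale $S=V^3$. Put
\[
\xi_s:=\sqrt{S/s},\qquad\Delta_s:=s/(1+\xi_s).
\]

\begin{lem}\label{l:ext}
Fix $K\ge1$ and $\gamma\in\bbR$. Let $u$ be a function on $[0,\infty)$, with values in the signed laws or in $\bbR$, such that $\|u(y)\|\le2\rme^V\exp(-(y-V)_+^2/4KV)$. Define
\[
u_s(y):=\int p_s(y,x)u(x)\rmd x,\quad\Phi(z):=\int xu(x)\rme^{-zx^2/4}\rmd x,\quad g(s):=\partial_yu_s(0)=\frac{\Phi(1/s)}{2\sqrt\pi s^{3/2}} .
\]
Let $M_0:=\sup_{s\ge4KV}\|\Phi(1/s)\|(1+\xi_s)^{-\gamma}$. Let $M\ge M_0\vee1$ and $\omega(s):=Ms^{-3/2}(1+\xi_s)^\gamma$. There is $K'\ge48K$, depending only on $K$, such that the following hold for large $V$, $s\ge K'V$ and $y\ge0$, with constants depending only on $K$ and $\gamma$.
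\begin{enumerate}[label=(\roman*)]
\item $\|g'(s)\|\lesssim\omega(s)/\Delta_s$. If $y^2\le\Delta_s$, then $\|u_s(y)-yg(s)\|\lesssim\omega(s)y^3/\Delta_s$.
\item If $y\le s/4$, then $\|u_s(y)\|\lesssim\omega(s)y\rme^{y/6}$.
\item If $s\ge S/2$, then $\|u_s(y)\|\lesssim\omega(s)y\rme^{-y^2/8s}$.
\item If $s\ge S$, then $\|u_s(y)-q_s(y)(\Phi(0)+\Phi'(0)/s)\|\lesssim Mys^{-7/2}S(S+y^2)$.
\item If $M=M_0$, then $\|g(s_*)\|\gtrsim\omega(s_*)$ for some $s_*\in[4KV,CS]$.
\end{enumerate}
\end{lem}

The odd extension of $u_s$ solves the heat equation on $\bbR$. The interior gradient estimate therefore gives
\begin{equation}\label{e:grad}
\|g(s)\|\lesssim\sup\big\{\|u_r(y)\|:\ s-1<r\le s,\ 0\le y\le1\big\},\qquad s\ge1 .
\end{equation}

\subsection{Proof of Theorem~\ref{t:key}}

\emph{Step 1: a polynomial bound.} By \eqref{e:triv}, \eqref{e:source} and Lemma~\ref{l:deep}, $\|\sigma(r,y)\|\lesssim1\wedge\rme^{2V-y}$ for $r\ge1$. Hence $\|R_{1,0}\|\lesssim V^2$ by~\eqref{e:R}.

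Apply Lemma~\ref{l:ext} to $u=U(1,\cdot)$ with $K=1$ and $\gamma=0$. Its hypothesis holds by~\eqref{e:triv}. We have $u_s=U(s+1,\cdot)-R_{1,0}(s+1,\cdot)$, and $N\le2\rme$ for $y\le1$. So~\eqref{e:grad} gives $\|g(s)\|\lesssim V^2$, and then (v) gives $M_0\lesssim V^{13/2}$. Put $K_0:=K'+1$ and $s_0:=K_0V$. Use (ii) for $0\le y\le(s-1)/4$, and~\eqref{e:triv} for all other $y$, noting that $(s-1)/4\ge6V$. We obtain
\begin{equation}\label{e:crude}
N(s,y)\le V^7\rme^{y_+/5},\qquad s\ge s_0,\ y\in\bbR .
\end{equation}
Consequently,
\begin{equation}\label{e:crude2}
\|\sigma(r,y)\|\lesssim1\wedge V^{14}\rme^{-y/2},\qquad r\ge s_0,\ y\ge0 .
\end{equation}

\emph{Step 2: restarting at time $s_0$.} From now on apply Lemma~\ref{l:ext} to $u=U(s_0,\cdot)$, with
\[
K=K_0,\qquad\gamma=1/4,\qquad M:=M_0\vee V^{3/2}.
\]
Thus $U(s,y)=u_{s-s_0}(y)+R(s,y)$, where $R:=R_{s_0,0}$. Our aim is to prove that $M\lesssim V^{3/2}$.

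By~\eqref{e:crude2} and~\eqref{e:R}, $\|R\|\lesssim\log^2V$. Hence~\eqref{e:grad} gives
\begin{equation}\label{e:gcrude}
\|g(s)\|\lesssim\log^2V,\qquad s\ge1,
\end{equation}
and (v) gives $M\le V^5$. Put $s_1:=V^{11/10}$ and $A:=\log^2V$. The function $\omega$ is decreasing, $\omega(s/2)\le4\omega(s)$, and
\begin{equation}\label{e:om}
\omega(4s_1)\gtrsim V^{0.08},\qquad\int_{s_0}^\infty\omega\lesssim MV^{-1/4},\qquad|\log\omega|\le6\log V\ \text{ on }[s_0,V^5].
\end{equation}
Moreover, $\Delta_s\gtrsim V^{0.15}$ for $s\ge s_1/4$, and this exceeds every fixed power of $A$.

\emph{Step 3: the solution is controlled by $\omega$.} Let
\[
k(s):=\sup_{y\in\bbR}\rme^{-y_+/4}N(s,y),\qquad\bar k:=1+\sup_{s_1\le s\le V^5}\frac{k(s)}{\omega(s)},
\]
which are finite by~\eqref{e:crude}. In~\eqref{e:source}, bound one factor $N$ by Lemma~\ref{l:deep} and the other by means of $k$. This gives $\|\sigma(r,y)\|\lesssim k(r)\rme^{-y/4}$ for $y\ge0$. For $r\le s_1$ we use instead $N(r,0)\le2$, \eqref{e:crude2} and the first bound in~\eqref{e:om}. Thus, for every interval $I\subset[s_0,V^5]$ and every $r\in[s_0,V^5]$,
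\begin{equation}\label{e:Jom}
J_0(I)\lesssim\bar k\sup_I\omega,\qquad\int y^3\|\sigma(r,y)\|\rmd y\lesssim\bar k\,\omega(r).
\end{equation}
By~\eqref{e:R} and~\eqref{e:om},
\begin{equation}\label{e:Rom}
\|R(s,y)\|\lesssim\bar k\,\omega(s)(1+yV^{-1/4}),\qquad s_0<s\le V^5 .
\end{equation}
Together with (i), this shows that $N(s,A)\lesssim(A+\bar k)\omega(s)$ for $s_1/2\le s\le V^5$.

Fix $s\in[s_1,V^5]$. Apply~\eqref{e:sub} with $\tau$ the minimum of $A^3$ and the exit time from $(\log\omega(s),A)$. At the left endpoint, $N\le2\omega(s)$ by~\eqref{e:triv}. The interval has length between $A/2$ and $2A$, so the probability of not leaving it by time $A^3$ is $O(\rme^{-2A})$. As $N\le2\rme^A$ there, this event contributes $O(\rme^{-A})=o(\omega(s))$. Hence
\begin{equation}\label{e:layer}
N(s,y)\lesssim\omega(s)\big[1+(y-\log\omega(s))_+(1+\bar k/A)\big],\qquad y\le A,\quad s_1\le s\le V^5,
\end{equation}
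where the case $y\le\log\omega(s)$ is just~\eqref{e:triv}. For $y\ge A$, \eqref{e:crude} gives $\rme^{-y/4}N(s,y)\le V^7\rme^{-A/20}\le\omega(s)$. It follows that $\bar k\lesssim(1+\bar k/A)\log V$. Since $A/\log V\to\infty$, we conclude that
\begin{equation}\label{e:kbar}
\bar k\lesssim\log V .
\end{equation}
In particular, the factor $1+\bar k/A$ can be dropped from~\eqref{e:layer}.

\emph{Step 4: the bound on $M$.} We may assume that $M=M_0$. Take $s_*\le CS$ as in (v). By~\eqref{e:gcrude} and~\eqref{e:om}, $s_*\ge4s_1$. Put
\[
\omega_*:=\omega(s_*),\qquad g_*:=g(s_*),\qquad\Delta_*:=\Delta_{s_*},\qquad b:=\log\omega_*,
\]
so that $\|g_*\|\asymp\omega_*$. Let $x_*\ge4$ be a constant to be chosen, and set
\[
I_j:=[s_0+s_*-j\Delta_*/x_*,\ s_0+s_*],\qquad j=1,2.
\]
Until $x_*$ is fixed, constants do not depend on it, and $V$ is large depending on it.

On $I_2$ we have $\omega\asymp\omega_*$. By (i), \eqref{e:Rom} and~\eqref{e:kbar},
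\begin{equation}\label{e:atA}
\|U(s,A)-Ag_*\|\lesssim\omega_*\big(A/x_*+A^3/\Delta_*+\log V\big)\lesssim\omega_*A/x_*,\qquad s\in I_2 .
\end{equation}
By~\eqref{e:layer} and~\eqref{e:source}, $\|\sigma(s,b+x)\|\lesssim\omega_*(1+x)^2\rme^{-x}$ for $s\in I_2$ and $0\le x\le A-b$.

Let $s\in I_1$ and $x\in[x_*-2,x_*+1]$. Apply~\eqref{e:duh} at $y=b+x$, with $\tau$ the minimum of $A^3$ and the exit time from $(b,A)$. Only times in $I_2$ occur. Exit at $b$ contributes at most $2\omega_*$, and the event of no exit contributes $o(\omega_*)$. By~\eqref{e:k1}, the source term contributes $O(\omega_*)$. Exit at $A$ has probability $x/(A-b)+O(\rme^{-2A})=(x+o(1))/A$. So~\eqref{e:atA} gives
\[
\|U(s,b+x)-x_*g_*\|\le C\omega_* .
\]
On the rectangle $D:=I_1\times[b+x_*-2,b+x_*+1]$, the oscillation of $U$ is thus at most $2C\omega_*$, while $N\ge x_*\|g_*\|-C\omega_*$.

Now fix $x_*$ so large that $x_*\|g_*\|\ge(5C+2)\omega_*$. Take $\delta=\rme^{-x_*}$ and $y=b+x_*$, so that $\delta\rme^y=\omega_*$. Then the conclusion of Lemma~\ref{l:tip} fails for $D$. Since $\Delta_*/x_*\ge m$ for large $V$, the other hypothesis must fail:
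\[
(\Delta_*/x_*)\,\rme^{x_*}\omega_*<m .
\]
Therefore $\omega_*\lesssim1/\Delta_*$, and
\[
M\le\omega_*s_*^{3/2}\lesssim s_*^{1/2}(1+\xi_{s_*})=s_*^{1/2}+S^{1/2}\lesssim V^{3/2}.
\]

\emph{Step 5: conclusion.} For $S\le s\le V^5$ we now have $\omega(s)\asymp\kappa(s)\le1$. So~\eqref{e:key} follows from~\eqref{e:layer} for $y\le A$, and from (iii), \eqref{e:Rom} and~\eqref{e:kbar} for $y\ge A$. If $s>V^5$, we apply this result to the larger window $V'=s^{1/5}$, since $N(s,y)$ is non-decreasing in the window.

It remains to prove~\eqref{e:key2}. By (iii), the term $u_{S-s_0}$ contributes $O(\omega(S)S^{5/2})=O(V^{9/2})$. By \eqref{e:k2}, \eqref{e:Jom} and~\eqref{e:om}, the term $R$ contributes at most
\[
CS\bar k\int_{s_0}^\infty\omega\lesssim V^{9/2}\,V^{-1/4}\log V .
\]
This completes the proof of Theorem~\ref{t:key}.\qed

\section{Proofs of technical lemmas}\label{s:5}

\subsection{Proofs of Lemmas~\ref{l:deep} and~\ref{l:tip}}
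Both proofs use the branching events as a source of Poisson noise. Follow a particle for one unit of time, passing to the first child at each branching. Call the resulting path $(\Gamma_u)_{u\le1}$ its \emph{trunk}. The trunk is a diffusion with generator $\partial_y^2+2\partial_y$, and independent BBMs branch off it at rate $1$. So for $s\ge1$,
\begin{equation}\label{e:trunk}
Q(s,y)=\bbE\Big[Q(s-1,\Gamma_1)\exp\int_0^1a(s-u,\Gamma_u)\rmd u\ \Big|\ \Gamma_0=y\Big].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:deep}]
By~\eqref{e:triv} we may assume that $y\ge0$. Let $\phi$ be the standard normal density and $\bar Q:=\int_\bbR\phi(x)Q(s,y+x)\rmd x$. By forbidding branching during the first $u$ units of time, we see that $Q(s+u,y')\ge c\bar Q$ for $u\in[1,2]$ and $|y'-y|\le2$.

Use~\ref{F1} at time $s+2$, and apply~\eqref{e:trunk} to the atoms of $\eta$ in $[y,y+1]$. Let $n$ be the number of their trunks that stay within distance $2$ of $y$. Counting leaders only shows that $n$ dominates a Poisson variable of mean $c\rme^y$. Given $\eta$ and the trunks, the configuration at time $s+2$ has law $G\exp(cn(\bar Q-1))$ for some probability law $G$. We apply~\eqref{e:mecke} with configurations as indices, $\Lambda=cn\bar Q$, and $w=(cn)^{-1}\rmd Q(s,y)/\rmd\bar Q$. This gives
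\[
\|a(s,y)\|\le\bbE\min\big\{2,(\chi/cn)^{1/2}\big\},\qquad\chi:=\int\Big(\frac{\rmd Q(s,y)}{\rmd\bar Q}\Big)^2\rmd\bar Q .
\]
The right side is $O(\rme^{-y/2})$ once we know that $\chi\lesssim1$.

Let $T$ be the minimum of $1$ and the first branching time. Under the two laws, given $T$, the position at time $T$ is Gaussian with the same mean and with variances $2T$ and $2T+1$. The later evolution is given by the same kernel. By Jensen's inequality,
\[
\chi\le\bbE\frac{2T+1}{\sqrt{2T(2T+2)}}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tip}]
We first show that for large $\Delta$, a BBM started from $\eta\sim P$ has a particle at depth $-\log\Delta$ at some time in $[0,\Delta-1]$, with probability at least a constant $c>0$.

Consider one initial particle at depth $-\log\Delta+x$, where $0<x\le3\sqrt\Delta$. Let $H$ be the number of its descendants that hit $-\log\Delta$ by time $\Delta-1$, when particles are stopped at that level. Then $\bbE H=\rme^{-x}\int_0^{\Delta-1}q_r(x)\rmd r\asymp\rme^{-x}$, and
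\[
\bbE H(H-1)\le2\int(x\wedge x')\rme^{x'-x}\rme^{-2x'}\rmd x'\le2\rme^{-x}.
\]
So $\bbP(H>0)\gtrsim\rme^{-x}$. By~\ref{F3} and Markov's inequality, with high probability at least half of the integers $j\in[\sqrt\Delta,2\sqrt\Delta]$ satisfy $\eta((j,j+1])\ge cj\rme^j$. On this event, the sum of $\rme^{-x}$ over the atoms in these intervals is bounded below by a positive constant. The claim follows by independence.

Put $z:=1/(\Delta\rme^y)$ and $n:=\lfloor1/2z\rfloor$. The law $P^z$ is $P$ shifted by $y+\log\Delta$. So a BBM started from $P^z$ reaches depth $y$ by time $\Delta-1$ with probability at least $c$. Apply~\eqref{e:trunk} to the first particle that does so, among the descendants of the finitely many atoms used above. With probability bounded below, its trunk stays in $[y-1,y+1]$.

Now use~\ref{F1} at time $s+\Delta$ for each of $n$ factors $P^z$ of $P^{1/2}$. We obtain
\[
P^{1/2}=\bbE\Big[G\exp\int a\,\rmd\Lambda\Big].
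\]
Here $G$ is a random probability law, and $\Lambda$ is the occupation measure of the successful trunks. It is carried by $[s,s+\Delta]\times[y-1,y+1]$, and its mass $n'$ dominates a binomial variable with parameters $n$ and $c$.

On $\{n'>0\}$ let $\bar U:=\frac1{n'}\int U\rmd\Lambda$. By~\eqref{e:mecke}, $|\bar U\exp\int a\,\rmd\Lambda|\le\rme^{y+1}/\sqrt{n'}$. Since $\tau_{-\log2}U(r,y')=2U(r,y'-\log2)$, \eqref{e:shift} gives
\[
\|U(s,y)-\bar U\|_{1/2}\le2\sup_{\alpha,\alpha'\in D}\|U(\alpha)-U(\alpha')\| .
\]
Write $P=P^{1/2}P^{1/2}$ and use one factor for each of these two bounds. Then
\[
N(s,y)\le2\sup_{\alpha,\alpha'\in D}\|U(\alpha)-U(\alpha')\|+\rme^y\,\bbE\big[\rme\,(n')^{-1/2}1_{n'>0}+2\cdot1_{n'=0}\big].
\]
The expectation is at most $\delta$ once $m$, and hence $n$, is large.
\end{proof}

\subsection{Proof of Lemma~\ref{l:ext}}
The seminorm $\|\cdot\|$ is the supremum of the linear functionals $\mu\mapsto(\mu P)(F)$ with $|F|\le1$. So for the upper bounds we may assume that $u$ is real.

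By the hypothesis on $u$, the function $\Phi$ is holomorphic near the disc $|z|\le1/4KV$ and is bounded by $\rme^{3V}$ on it. To see this, split the integral at $x=4V$. Hence $\varphi(\xi):=\Phi(\xi^2/S)$ is even and holomorphic for $|\xi|\le\varrho:=V/(2\sqrt K)$.

Consider $\varphi(\xi)(\xi+i)^{-\gamma}/M$ on the upper half of this disc. It is bounded by a constant on the diameter and by $\rme^{4V}$ on the arc. The harmonic measure of the arc is $\frac2\pi\arg\frac{\varrho+\xi}{\varrho-\xi}$, which is $O(\operatorname{Im}\xi/\varrho)$ for $|\xi|\le\varrho/2$. The two-constants theorem gives
\begin{equation}\label{e:type}
|\varphi(\xi)|\lesssim M(1+|\xi|)^\gamma\rme^{C_1|\operatorname{Im}\xi|},\qquad|\xi|\le\varrho/2,
\end{equation}
where $C_1$ depends only on $K$.

Expanding the hyperbolic sine in $p_s$, we get
\begin{equation}\label{e:series}
u_s(y)=q_s(y)\sum_{k\ge0}\frac{(-y^2/s^2)^k}{(2k+1)!}\Phi^{(k)}(1/s).
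\end{equation}
Let $s\ge48KV$. Suppose either that $0<\beta\le1/2$, or that $\beta=2$ and $s\ge S/2$. On the circle $|z-1/s|=\beta/s$, the number $\xi=\sqrt{Sz}$ satisfies $|\xi|\le\varrho/2$, $|\operatorname{Im}\xi|\lesssim\beta\xi_s$ and $1+|\xi|\asymp1+\xi_s$. By~\eqref{e:type} and Cauchy's estimate,
\begin{equation}\label{e:cauchy}
|\Phi^{(k)}(1/s)|\lesssim s^{3/2}\omega(s)\,k!\,(s/\beta)^k\rme^{C_2\beta\xi_s},
\end{equation}
where $C_2$ depends only on $K$. Since $k!/(2k+1)!\le1/(4^kk!)$, it follows that
\begin{equation}\label{e:beta}
|u_s(y)|\lesssim\omega(s)\,y\exp\Big(\frac{y^2}{4s}\Big(\frac1\beta-1\Big)+C_2\beta\xi_s\Big).
\end{equation}

For (i), take $\beta=1/(2+2\xi_s)$, so that $\beta s=\Delta_s/2$. The bound on $g'$ follows from~\eqref{e:cauchy} with $k\le1$. If $y^2\le\Delta_s$, the terms $k\ge1$ of~\eqref{e:series} sum to $O(\omega(s)y^3/\Delta_s)$. The term $k=0$ equals $yg(s)(1+O(y^2/s))$.

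For (ii), take $\beta=2y/s$. The exponent in~\eqref{e:beta} is at most $y/8+2C_2y(V/s)^{3/2}$. This is at most $y/6$ if $K'$ is large.

For (iii), take $\beta=2$.

For (iv), use circles of radius $1/S$ to get $|\Phi^{(k)}(z)|\lesssim Mk!S^k$ for $0\le z\le1/S$. Then $\Phi(1/s)=\Phi(0)+\Phi'(0)/s+O(MS^2/s^2)$. The terms $k\ge1$ of~\eqref{e:series} sum to at most
\[
CMq_s(y)\big(\rme^{Sy^2/4s^2}-1\big)\lesssim My^3Ss^{-7/2}.
\]

For (v) we return to the original $u$. The continuous function $\|\varphi(\xi)\|(1+\xi)^{-\gamma}$ attains its maximum $M_0=M$ on $[0,\varrho]$. By~\eqref{e:type}, $\|\varphi'\|\lesssim M$ on $[0,1]$. So there is a constant $c_0>0$ such that this function is at least $M/2$ at some $\xi_*\in[c_0,\varrho]$. Take $s_*=S/\xi_*^2$.\qed

\subsection{Proof of Lemma~\ref{l:w}}
Let $\delta>0$ be a small constant and $n$ the largest odd integer below $\delta V$. The ratio $\sin(n\phi)/(n\sin\phi)$ is a polynomial in $\sin^2\phi$. So the formula
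\[
\Pi(x):=(V^2x)^j\Big(\frac{\sin n\phi}{n\sin\phi}\Big)^6,\qquad x=\sin^2\phi,
\]
defines a polynomial of degree at most $3n$. It satisfies $|\Pi(x)|\le C_\delta(1+V^2x)^{-2}$ on $[0,1]$. Write $\Pi(1-x)=\sum_kc_kx^k$. A polynomial of degree $d$ that is bounded by $1$ on $[0,1]$ has coefficients bounded by $C^d$. Hence $\sum_k|c_k|\le\rme^{C\delta V}$ for large $V$, with $C$ absolute.

Let $\psi\le1$ be a continuous probability density supported in $[V^2/16,V^2/16+V]$. Set $w:=0$ on the negative half-line and
\[
w(x):=\tfrac12\sum_kc_k\psi(x^2/4-kV),\qquad x\ge0 .
\]
For small $\delta$, the support of $w$ is a compact subset of $[V/2,V)$, and $|w|\le\rme^{C\delta V}\le\rme^V$. The substitution $u=x^2/4$ gives
\[
\Phi(z):=\int xw(x)\rme^{-zx^2/4}\rmd x=\Pi(1-\rme^{-Vz})\int\psi(u)\rme^{-zu}\rmd u .
\]
Thus $\Phi(0)=1-j$, and $\Phi'(0)=S$ if $j=1$. Also $|\Phi(z)|\le C_\delta(1+Sz)^{-2}$ for $0\le z\le1/V$. So Lemma~\ref{l:ext} applies with $K=1$, $\gamma=-3$ and $M$ a constant. Part (iv) gives~\eqref{e:wlate}.

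To prove~\eqref{e:wvar}, we split the double integral into three regions. If $r\ge K'V$ and $x\le r/4$, then (ii) gives $|w_r(x)|\lesssim(r+S)^{-3/2}x\rme^{x/6}$. This region contributes $O(S^{-2})$. If $r\le K'V$ and $x\le V/4$, then
\[
|w_r(x)|\le\rme^{C\delta V}\bbP_x(B_r\ge V/2)\le\rme^{C\delta V-V/64K'}.
\]
In the remaining region we have $x\ge V/4$ and $r\le4K'x$, and we use $|w_r|\le\rme^{C\delta V}$. The constant $K'$ does not depend on $\delta$. So for small $\delta$, the last two regions contribute $O(\rme^{-cV})$, as does the first integral in~\eqref{e:wvar}.\qed

\appendix
\section{Appendix: Proofs of the preliminary statements}

\begin{proof}[Proof of~\eqref{e:k3}]
We have $|\partial_sq_s(x)|\lesssim xs^{-5/2}$, which gives the first bound. Let $\phi_s$ be the density of $B_s$ under $\bbP_0$. Then $p_s(x,x')=\phi_s(x'-x)-\phi_s(x'+x)$. This function is odd in $x'$, its derivative at $x'=0$ is $q_s(x)$, and its third derivative is at most $2x\sup|\phi_s^{(4)}|\lesssim xs^{-5/2}$ in absolute value. Taylor's formula and the first bound give the second.
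\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:basic}]
Stop each line of descent according to the rule $\tau$, at times $r_i$ and depths $z_i$. By the branching property, $Q(s,y)=\bbE\prod_iQ(s-r_i,z_i)$. Telescoping gives $\|\prod_iQ_i-1\|\le\sum_i\|Q_i-1\|$ for probability laws $Q_i$. The many-to-one formula now yields~\eqref{e:sub}. The same argument applies to $|\cdot|$. With $\tau=s$ it gives~\eqref{e:triv}, since $|a|\le2$ and $|a(0,y)|=0$ for $y\ge V$.

Next, by~\eqref{e:shift},
\[
\|a(s,y)^2\|=\big|(a(s,y)P^{1/2})^2\big|\le\|a(s,y)\|_{1/2}^2\le\|a(s,y-\log2)\|^2 .
\]
Multiplying by $\rme^y$ gives~\eqref{e:source}.

Finally, let $(\mathsf T_r)$ be the semigroup generated by $\partial_y^2+2\partial_y$. Conditioning on the first branching gives $a(s)=\rme^{-s}\mathsf T_sa(0)+\int_0^s\rme^{-r}\mathsf T_r(2a+a^2)(s-r)\rmd r$. As $a$ is bounded, this is equivalent to
\[
a(s)=\rme^s\mathsf T_sa(0)+\int_0^s\rme^r\mathsf T_ra^2(s-r)\rmd r .
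\]
Conjugation by $\rme^y$ turns $\rme^r\mathsf T_r$ into the semigroup of $B$. This proves~\eqref{e:duh} for $\tau=s$. By~\eqref{e:triv}, $|U|$ and $|\sigma|$ are at most $4\rme^V$. So $U(s-r,B_r)+\int_0^r\sigma(s-r',B_{r'})\rmd r'$, tested against any bounded function of the window, is a bounded martingale. Optional stopping completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:early}]
By many-to-one, the probability that some particle ever reaches depth $-K$ is at most $\rme^{-K}$. On the complementary event, for any $F\ge0$, the expectation of $\sum_i\rme^{-Y_i}F(Y_i+K)$ is at most $\int p_{t_0}(K,x)F(x)\rmd x$. For $F=1$ this is $O(Kt_0^{-1/2})$. For $F(x)=x^3$ it is $K^3+6Kt_0$. For $F(x)=x1_{x<5V+K}$ it is $O(K(V+K)^3t_0^{-3/2})$. Since all $Y_i$ are positive with high probability, the lemma follows.
\end{proof}

\end{document}
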